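\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mis}{\textsc{Max Independent Set}\xspace}
\newcommand{\smis}{\textsc{MIS}\xspace}
\newcommand{\swis}{\textsc{WMIS}\xspace}
\newcommand{\coloring}{\textsc{Coloring}\xspace}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\unsat}{unsat}
\DeclareMathOperator{\Tr}{Tr}

\title{Optimal Approximation of Max Independent Set and Coloring\\ on Graphs of Bounded Twin-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give polynomial-time $n^{O(\log d/\log\log n)}$-approximation algorithms for \mis and \coloring on $n$-vertex graphs of twin-width at most $d$. They do not need a contraction sequence. For every $d\ge4$, we show that this ratio is optimal under the Exponential Time Hypothesis, up to an absolute constant in the exponent, even when a $d$-sequence is supplied. The previous bounds were $n^{2^{O(d)}/\log\log n}$, given a $d$-sequence [Berg\'e et al., STACS '23], and $n^{\Omega(1/(\log\log n)^2)}$ [Bonnet et al., 2026]. For \mis we also obtain a tight trade-off: the best ratio in time $\exp(O(n^{1/q}))$ is $d^{\Theta(q)}$, for every large enough constant $q$.

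The method reaches beyond twin-width. It gives ratio $n^{O(1/\log\log n)}$ on all classes of linear neighborhood complexity, and ratio $n^\varepsilon$, for any $\varepsilon>0$, on all monadically dependent classes. The lower bounds come from a PCP whose query graph has bounded twin-width. This PCP also shows that constant-factor approximation is NP-hard at twin-width~4.
\end{abstract}

\section{Introduction}

A \emph{contraction sequence} of a graph $G$ is a sequence of partitions of $V(G)$ that starts with the singletons, merges two parts at each step, and ends with a single part. Two parts are \emph{red neighbors} if some, but not all, of the pairs between them are edges. In a \emph{$d$-sequence}, no part ever has more than $d$ red neighbors. The least $d$ for which $G$ has a $d$-sequence is its \emph{twin-width}, a parameter due to Bonnet, Kim, Thomass\'e, and Watrigant~\cite{tww1}. It is bounded on planar graphs, on classes of bounded clique-width, and on some expanders~\cite{tww1,tww2}. Nobody knows how to find an $f(d)$-sequence of a graph of twin-width $d$ in polynomial time, so most algorithms ask for a sequence as part of the input. Exceptions include Dumas's approximation algorithms for domination and distance-2 independence~\cite{Dumas}.

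In general graphs, approximating \mis (\smis) or \coloring within $n^{1-\varepsilon}$ is NP-hard~\cite{Hastad,Zuckerman}. Berg\'e, Bonnet, D\'epr\'es, and Watrigant~\cite{BBDW} showed that, given an $O(1)$-sequence, both problems have polynomial-time $n^\varepsilon$-approximations. Their recursion in fact achieves $n^{O_d(1/\log\log n)}$ on a $d$-sequence, with a hidden constant exponential in $d$. Recently, Bonnet, Dumas, and Duron~\cite{BDD} ruled out the ratio $n^{\gamma/(\log\log n)^2}$ at twin-width 4, for some $\gamma>0$, under the Exponential Time Hypothesis (ETH). They asked three questions. Can the two bounds be made to match? Does P$\,\ne\,$NP already exclude a polynomial-time approximation scheme (PTAS) for \smis? Is there any nontrivial approximation when no sequence is provided? We answer all three positively.

\paragraph*{Contributions and techniques}

We write \swis for the vertex-weighted version of \smis. All our algorithms are deterministic, and the constants hidden in the theorems below are absolute.

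\begin{theorem}\label{thm:main}
Let $d\ge2$ and $2\le k\le n$ be integers. On $n$-vertex graphs of twin-width at most $d$, given without a contraction sequence, \swis can be $n^{O(\log d/\log k)}$-approximated in time $2^{O(k)}n^{O(1)}$. In particular,
\begin{itemize}
\item \swis and \coloring can be $n^{O(\log d/\log\log n)}$-approximated in polynomial time, and
\item \swis can be $d^{O(q)}$-approximated in time $2^{O(n^{1/q})}$, for every fixed $q\ge1$.
\end{itemize}
\end{theorem}

Like~\cite{BBDW}, we look for induced subgraphs that decompose into modules. There the modules come from a balanced contraction sequence. We find them from neighborhoods alone, and this step applies to many more graphs. Call $G$ \emph{$(c,\delta)$-bounded}, for $c\ge2$ and $0\le\delta\le1$, if
\[|\{N(v)\cap A : v\in V(G)\}|\le c|A|^{1+\delta}\quad\text{for every nonempty }A\subseteq V(G).\]

\begin{theorem}\label{thm:nc}
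Let $2\le k\le n$. On $(c,\delta)$-bounded $n$-vertex graphs, \swis can be approximated within $8n^{3\delta+100\log c/\log k}$ in time $2^kn^{O(1)}$.
\end{theorem}

A class has \emph{linear neighborhood complexity} if its graphs are $(c,0)$-bounded for some $c$. Examples are the classes of bounded merge-width~\cite{BG} and the hereditary small classes~\cite{SZZ}. Taking $k=\lceil\log n\rceil$ gives them the ratio $n^{O(\log c/\log\log n)}$ in polynomial time. Dreier, M\"ahlmann, McCarty, Pilipczuk, and Toru\'nczyk~\cite{DMMPT} proved that, for every monadically dependent class and every $\delta>0$, there is a $c$ such that all graphs of the class are $(c,\delta)$-bounded. So the $n^\varepsilon$-approximations of~\cite{BBDW} for \swis and \coloring extend to all monadically dependent classes.

For Theorem~\ref{thm:nc}, we partition the vertices by their neighborhoods in a small, greedily built set. After discarding some vertices, the parts become modules, each of small degree or small co-degree. A greedy domination procedure then breaks every module into small pieces, and we recurse. At twin-width $d$, the first step loses a factor $2^{O(d)}$, but we show that the second loses only $O(d^2)$. Theorem~\ref{thm:main} follows by using the first step rarely, and replacing it by branching the rest of the time.

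Theorem~\ref{thm:main} is tight in its dependence on $n$, on $d$, and on $q$.

\begin{theorem}\label{thm:lower}
There is a constant $\gamma>0$ such that, for every $d\ge4$, neither \smis nor \coloring on $n$-vertex graphs given with a $d$-sequence admits
\begin{enumerate}
\item a polynomial-time constant-factor approximation, unless $\mathrm P=\mathrm{NP}$,
\item a polynomial-time $n^{\gamma\log d/\log\log n}$-approximation, unless the ETH fails, or
\item a $d^{\gamma q}$-approximation in time $2^{O(n^{\gamma/q})}$ for some integer $q\ge1$, unless the ETH fails.
\end{enumerate}
\end{theorem}

The reduction of~\cite{BDD} subdivides every edge $\Theta(\log n)$ times to bring the twin-width down, and then amplifies the remaining gap by lexicographic powers. The subdivision is what costs the second factor $\log\log n$. We instead build a PCP whose queries follow a constant number of automorphisms of a binary tree. A constant number of subdivisions per edge is then enough, and a constant gap survives. This also settles the PTAS question for \textsc{Min Dominating Set}, raised in~\cite{BBDW}.

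\begin{theorem}\label{thm:apx}
Unless $\mathrm P=\mathrm{NP}$, none of \smis, \textsc{Min Vertex Cover}, and \textsc{Min Dominating Set} has a PTAS on graphs of maximum degree at most $4$ given with a $4$-sequence.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{lccc}
\toprule
Setting & ratio in~\cite{BBDW} & lower bound in~\cite{BDD} & this paper\\
 & (with a sequence) & & (no sequence)\\
\midrule
twin-width $d\ge4$ & $n^{2^{O(d)}/\log\log n}$ & $n^{\Omega(1/(\log\log n)^2)}$ & $n^{\Theta(\log d/\log\log n)}$\\
same, time $2^{O(n^{1/q})}$, $q$ large & $2^{2^{O(d)}q}$ & -- & $d^{\Theta(q)}$\\
linear neighborhood complexity & -- & -- & $n^{O(1/\log\log n)}$\\
monadically dependent & -- & -- & $n^\varepsilon$\\
\bottomrule
\end{tabular}
\caption{Approximability of \smis. Time is polynomial except in the second row. Lower bounds assume the ETH.}
\label{tab}
\end{table}

Table~\ref{tab} compares the old and new bounds. We do not remove the need for a sequence from the algorithms of~\cite{BBDW} for induced matchings and packings, and our lower bounds say nothing about twin-width at most~3.

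\section{Preliminaries}

Logarithms are in base 2, and $[i]=\{1,\dots,i\}$. Two disjoint vertex sets are \emph{complete} if all pairs between them are edges, and \emph{anticomplete} if none is. The algorithms are told $d$, or the rationals $c$ and $\delta$. Weights are nonnegative, and we omit factors polynomial in their bit length.

Repeatedly removing an $r$-approximate maximum independent set gives an $r(1+\ln n)$-approximation for \coloring, by the usual analysis of greedy set cover. All our classes can be taken hereditary, so we only design algorithms for \swis. The ETH~\cite{IP} implies that $N$-variable \textsc{3-SAT} has no $2^{o(N)}$-time algorithm.

\subsection{Twin-width and neighborhood complexity}

The \emph{quotient graph} of a partition joins two parts when some edge runs between them. If all quotient graphs of a contraction sequence of $G$ have maximum degree at most $d$, we call it a \emph{strong $d$-sequence}. It restricts to a strong $d$-sequence, and hence to a $d$-sequence, of every subgraph of $G$.

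A \emph{blow-up} of $G$ replaces each vertex by a possibly empty independent set of copies, two copies being adjacent when their originals are. Blow-ups, which include induced subgraphs, preserve both having twin-width at most $d$ and being $(c,\delta)$-bounded. Graphs of twin-width at most $d$ are $(2^{O(d)},0)$-bounded~\cite{BFLP}.

The \emph{cells} of $A\subseteq V(G)$ are the classes of vertices with the same neighborhood in $A$. A vertex $v$ \emph{splits} a set $Z$ if both $Z\cap N(v)$ and $Z\setminus N(v)$ are nonempty. Adding $v$ to $A$ increases the number of cells by the number of cells that $v$ splits.

\subsection{Modular expressions}

A \emph{module} is a set split by no vertex outside it. A \emph{$k$-expression} builds a graph from single vertices by disjoint unions, complete joins, and substitutions of graphs for the vertices of a graph on at most $k$ vertices. Thus it witnesses modular-width at most $k$. Its \emph{depth} is the largest number of substitutions on a root-to-leaf path. An expression restricts to any induced subgraph without gaining depth.

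\begin{lemma}\label{lem:dp}
Given a $k$-expression of $G$ of depth $h$, \swis on $G$ can be $\rho^h$-approximated in polynomial time with calls to a $\rho$-approximation on induced subgraphs of $G$ with at most $k$ vertices.
\end{lemma}
\begin{proof}
Work bottom-up. At a union, take the union of the solutions, and at a join, take the heaviest one. At a substitution, weight each vertex of the outer graph by the solution found in its module, and call the $\rho$-approximation. The outer graph is isomorphic to an induced subgraph of $G$. Only substitutions lose a factor, and each loses at most $\rho$.
\end{proof}

\subsection{Two averaging lemmas}

\begin{lemma}\label{lem:select}
Let $r\ge1$, and let $X$ be partitioned into possibly empty sets $X_1,\dots,X_p$. Suppose each $v\in X_i$ has a list $L(v)\subseteq[p]\setminus\{i\}$ of size at most $r$. In polynomial time one can find $I\subseteq[p]$ such that $U=\{v\in\bigcup_{i\in I}X_i : L(v)\cap I=\emptyset\}$ has size at least $|X|/(4r)$.
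\end{lemma}
\begin{proof}
We may take $r$ to be an integer. Put each index in $I$ independently with probability $1/(2r)$. Every vertex is in $U$ with probability at least $\frac1{2r}\cdot\frac12$. Derandomize by conditional expectations.
\end{proof}

The next lemma uses iterative reweighting, as in Welzl's work~\cite{Welzl}.

\begin{lemma}\label{lem:cover}
Let $G$ have $n\ge2$ vertices. Suppose that a procedure selects at least $n/K$ vertices in any blow-up of $G$ that has between $n$ and $2n$ vertices. With $T=\lceil8K\log n\rceil$ calls, one can find $U_1,\dots,U_T\subseteq V(G)$, each the set of originals of a selected set, such that every vertex lies in at least $T/(8K)$ of them.
\end{lemma}
\begin{proof}
Start with weights $w\equiv1$. In round $j$, give each vertex $v$ exactly $\lfloor2n\,w(v)/w(V(G))\rfloor$ copies, for a total between $n$ and $2n$. The originals $U_j$ of the selected set satisfy $w(U_j)\ge w(V(G))/(2K)$. Halve their weights. The total weight gets multiplied by at most $1-\frac1{4K}\le2^{-1/(4K)}$. So if $v$ lies in $x$ of the sets, then $2^{-x}\le n2^{-T/(4K)}$, and $x\ge T/(8K)$.
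\end{proof}

By averaging, for any weights, some $U_j$ contains a $1/(8K)$ fraction of the weight of an optimal independent set. Also, $G[U_j]$ is isomorphic to an induced subgraph of the graph induced by the selected set.

\section{Approximation algorithms for \mis}

\subsection{Clustering graphs of small degree}

Let $A$ be a linearly ordered set of vertices and let $B$ be a set of vertices. A pair $(a,b)\in A\times B$ is a \emph{link} if some vertex $u$, its \emph{witness}, has $a$ as its first neighbor in $A$ and $b$ as its only neighbor in $B$. A graph is \emph{$(\lambda,\delta)$-tame} if all such $A,B$ have at most $\lambda(|A|+|B|)^{1+\delta}$ links.

\begin{lemma}\label{lem:tame}
A $(c,\delta)$-bounded graph and its complement are $(2c,\delta)$-tame. A graph of twin-width at most $d$ is $((d+2)^2,0)$-tame.
\end{lemma}
\begin{proof}
Witnesses of distinct links lie in distinct cells of $A\cup B$. Complementing the graph adds at most $|A\cup B|$ to the number of cells. This proves the first claim.

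For the second, fix a $d$-sequence. By passing to a blow-up, assume $A\cap B=\emptyset$. Deleting a vertex from $A$ or $B$ preserves the links that do not contain it. It therefore suffices to find, when $|A\cup B|\ge2$, a vertex contained in at most $(d+2)^2$ links.

Consider the first partition in which a part $X$ contains two vertices $x,y$ of $A\cup B$. Every other part contains at most one. Name them so that $y\in B$, or both are in $A$ and $y$ precedes $x$. Any witness of a link containing $x$, other than the possible link $(x,y)$, is adjacent to $x$ and not to $y$. Hence it lies in $X$ or in a red neighbor of $X$.

Let $Y$ be one of these at most $d+1$ parts. At most $d+2$ vertices of $A\cup B$ lie in $Y$ or in its red neighbors. All the others are complete or anticomplete to $Y$. As $u$ ranges over $Y$, its first neighbor in $A$ thus takes at most $d+3$ values: one of those $d+2$ vertices, or the first of the others that is complete to $Y$. The same bound holds for its only neighbor in $B$. So $x$ is in at most $(d+1)(d+3)+1=(d+2)^2$ links.
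\end{proof}

\begin{lemma}\label{lem:cluster}
Let $H$ be a $(\lambda,\delta)$-tame graph on $m\ge1$ vertices, with $\lambda\ge1$ and $0\le\delta\le1$. In polynomial time one can find pairwise anticomplete nonempty sets $Q_1,Q_2,\dots$, each a singleton or a subset of the neighborhood of a vertex, such that
\[\sum_i|Q_i|\left(\frac m{|Q_i|}\right)^{2\delta}\ge\frac m{2^{13}\lambda}.\]
\end{lemma}
\begin{proof}
For $i=1,2,\dots$, choose among all vertices an $a_i$ that maximizes the size of $P_i=N(a_i)\setminus\bigcup_{j<i}P_j$. Stop when only isolated vertices are uncovered, and append these as singletons $P_i$. The sizes $|P_i|$ are nonincreasing, so $|P_i|\le m/i$. For $v\in P_i$, let
\[L(v)=\{j<i : N(v)\cap P_j\ne\emptyset\}.\]

\textbf{The lists are short on average.} For each power of two $t$ such that $P_t$ exists, let $W_t=\bigcup_{t\le i<2t}P_i$. Then $|W_t|\le t|P_t|$, and by the greedy choice every vertex has at most $|P_t|$ neighbors in $W_t$. We use random sampling in the style of Clarkson and Shor~\cite{CS}. Let $A$ consist of the $a_i$ with $i<2t$, ordered by index. Form $B$ by $t$ independent draws, each returning any given vertex of $W_t$ with probability $1/(2t|P_t|)$, and nothing with the remaining probability.

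Let $v\in W_t$ and $j\in L(v)$, and fix $u\in N(v)\cap P_j$. The first neighbor of $u$ in $A$ is $a_j$. The probability that exactly one draw lands in $N(u)$, and that it returns $v$, is at least
\[\frac t{2t|P_t|}\left(1-\frac1{2t}\right)^{t-1}\ge\frac1{4|P_t|}.\]
In that event $(a_j,v)$ is a link. There are never more than $\lambda(3t)^{1+\delta}\le9\lambda t^{1+\delta}$ links, so
\[\sum_{v\in W_t}|L(v)|\le36\lambda\,t^{1+\delta}|P_t|.\]
We have $|P_1|=|W_1|$, and $t|P_t|\le2|W_{t/2}|$ for $t\ge2$. Hence $\sum_tt|P_t|\le3m$. Writing $t(v)$ for the $t$ with $v\in W_t$, we get $\sum_v|L(v)|\,t(v)^{-\delta}\le108\lambda m$.

\textbf{Selection.} At least $m/2$ vertices satisfy $|L(v)|\le216\lambda\,t(v)^\delta$. For some integer $s\ge0$, those among them with $2^s\le t(v)^\delta<2^{s+1}$ form a set $X$ of size at least $2^{-s-2}m$. Apply Lemma~\ref{lem:select} to the sets $X\cap P_i$ with $r=432\lambda2^s$. It returns a set $U$ of size at least $m/(2^{13}\lambda4^s)$. By the definition of the lists, the nonempty sets $Q=U\cap P_i$ are pairwise anticomplete. Each satisfies $(m/|Q|)^{2\delta}\ge i^{2\delta}\ge4^s$, which gives the bound.
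\end{proof}

\subsection{Large induced subgraphs of small modular-width}

The next lemma resembles the closure lemma of Drange et al.~\cite{Drange} for sparse graphs. Partitions into cells also underlie the construction of merge sequences in~\cite{DMPT}.

\begin{lemma}\label{lem:closure}
Let $G$ be a $(c,\delta)$-bounded graph on $n$ vertices, let $t\ge1$ be an integer, and let $r=4ct^\delta$. In polynomial time one can partition $V(G)$ into at most $rt$ parts such that every vertex $v$ splits at most $r$ parts, and $\min(|Z\cap N(v)|,|Z\setminus N(v)|)<n/t$ for every part $Z$.
\end{lemma}
\begin{proof}
Start with $A=\emptyset$. While some vertex splits a cell into two sets of size at least $n/t$, add it to $A$. Each addition lowers $\sum_Z\max(|Z|-n/t,0)$ by at least $n/t$, so there are fewer than $t$ additions. The last property now holds, and it survives refinement.

Next, while some vertex splits more than $r$ cells, add it to $A$. After $t$ such additions, a set of at most $2t$ vertices would have more than $rt\ge c(2t)^{1+\delta}$ cells, which is impossible. So the process stops with $|A|\le2t$. Output the cells.
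\end{proof}

\begin{theorem}\label{thm:structure}
Let $G$ be a $(c,\delta)$-bounded graph on $n$ vertices, let $k\ge2$, and let $\beta=3\delta+100\log c/\log k$. In polynomial time one can find an induced subgraph on at least $n^{1-\beta}$ vertices, together with a $k$-expression of it of depth at most $1+4\log n/\log k$.
\end{theorem}
\begin{proof}
If $\beta\ge1$, a single vertex will do. Otherwise $k\ge c^{100}$. Set $t=\lfloor k^{1/3}\rfloor\ge k^{1/4}$ and $r=4ct^\delta$, so that $rt\le k$. We use induction on $n$. If $n\le t$, output $G$.

If $n>t$, take the partition of Lemma~\ref{lem:closure}. Give each vertex the list of the parts it splits, other than its own. Lemma~\ref{lem:select} returns a set $U$ of size at least $n/(4r)$ such that each nonempty $U\cap Z$, for $Z$ a part, is a module of $G[U]$.

Every vertex of $U\cap Z$ has fewer than $n/t$ neighbors in $Z$, or fewer than $n/t$ non-neighbors in $Z$. Let $Y_Z$ consist of the vertices of the more frequent kind. Then $\sum_Z|Y_Z|\ge n/(8r)$, and either $G[Y_Z]$ or its complement has maximum degree below $n/t$. Apply Lemma~\ref{lem:cluster} to that graph, with $\lambda=2c$. We get subsets $Q_{Z,i}$ of $Y_Z$, each of size at most $n/t$, that are pairwise anticomplete or pairwise complete in $G$.

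Recurse on every $G[Q_{Z,i}]$ and output the union of the results. Its expression takes one union or join for each $Z$, and then one substitution into a graph on at most $rt\le k$ vertices. Sizes drop by a factor $t$ at each level, which gives the depth bound. The calls are on disjoint sets, so the running time is polynomial. Finally, the output has size at least
\begin{align*}
\sum_{Z,i}|Q_{Z,i}|^{1-\beta}
&\ge n^{-\beta}\,t^{\beta-2\delta}\sum_{Z,i}|Q_{Z,i}|\left(\frac{|Y_Z|}{|Q_{Z,i}|}\right)^{2\delta}\\
&\ge n^{-\beta}\,t^{\beta-2\delta}\cdot\frac1{2^{14}c}\cdot\frac n{32ct^\delta}
=n^{1-\beta}\cdot\frac{t^{\beta-3\delta}}{2^{19}c^2}.
\end{align*}
This is at least $n^{1-\beta}$, because $t^{\beta-3\delta}\ge c^{25}\ge2^{19}c^2$.
\end{proof}

\begin{corollary}\label{cor:cover}
In the setting of Theorem~\ref{thm:structure}, suppose $k\le n$. In polynomial time one can find a list of induced subgraphs, with $k$-expressions of depth at most $9\log n/\log k$, such that every vertex lies in at least a $1/(8n^\beta)$ fraction of them.
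\end{corollary}
\begin{proof}
If $\beta\ge1$, list the single vertices. Otherwise combine Theorem~\ref{thm:structure} with Lemma~\ref{lem:cover} for $K=n^\beta$. The depth is at most $1+4\log(2n)/\log k\le9\log n/\log k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nc}]
Solve \swis exactly on each graph of Corollary~\ref{cor:cover}, using Lemma~\ref{lem:dp} with exhaustive search. Return the heaviest solution.
\end{proof}

\subsection{The optimal dependence on twin-width}

Theorem~\ref{thm:nc} already gives the ratio $n^{O(d/\log k)}$ at twin-width $d$. To replace $d$ by $\log d$, we use a slower algorithm that avoids Lemma~\ref{lem:closure}.

\begin{lemma}\label{lem:branch}
Let $t\ge2$ be an integer and $\rho=2^{16}(d+2)^2$. On graphs of twin-width at most $d$ with $m\ge2$ vertices, \swis can be $\rho^{\log m/\log t}$-approximated in time $2^{O(t\log^2m)}$.
\end{lemma}
\begin{proof}
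If $m\le t$, use exhaustive search. Otherwise, while the remaining graph has a vertex of degree at least $m/t$, branch on it: either delete it, or put it in the solution and delete its closed neighborhood. A branch makes at most $m$ decisions, at most $t$ of which are of the second kind. So there are at most $(m+1)^t$ leaves, and one of them is consistent with an optimal solution.

The graph $H$ at a leaf has maximum degree below $m/t$. Its blow-ups are $((d+2)^2,0)$-tame by Lemma~\ref{lem:tame}. Apply Lemma~\ref{lem:cover} to $H$ with $K=2^{13}(d+2)^2$, selecting the union of the sets given by Lemma~\ref{lem:cluster}. For each resulting $U_j$, every component of $H[U_j]$ is a single vertex or lies in a neighborhood of $H$. It therefore has at most $m/t$ vertices. Recurse on all components and take the union of their solutions. Return the best solution over all leaves and all $j$.

One level loses a factor $8K=\rho$ and divides the size by at least $t$. We may assume $d\le m$, so each call makes $m^{O(t)}$ recursive calls. The recursion has depth at most $\log m$.
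\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k\le d^{12}$, a heaviest vertex achieves the ratio $n\le n^{12\log d/\log k}$. Otherwise let $t=\lfloor k^{1/3}\rfloor\ge k^{1/4}>d^3$. If $n\le2^t$, Lemma~\ref{lem:branch} suffices.

If $n>2^t$, apply Corollary~\ref{cor:cover} with $2^t$ in place of $k$, $c=2^{O(d)}$, and $\delta=0$. Then $\beta=O(d/t)=O(1/\log k)$, and the expressions have depth at most $9\log n/t$. Process each of them by Lemma~\ref{lem:dp}, calling Lemma~\ref{lem:branch} on graphs with at most $2^t$ vertices. Each call takes time $2^{O(t^3)}=2^{O(k)}$ and has ratio at most $\rho^{t/\log t}$. The overall ratio is
\[8n^\beta\rho^{9\log n/\log t}=n^{O(\log d/\log k)}.\]
The two special cases are $k=\lceil\log n\rceil$ and $k=\lceil n^{1/q}\rceil$. In the first, the extra factor $1+\ln n$ for \coloring is absorbed by the ratio.
\end{proof}

\section{A PCP with triangular queries}

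A permutation $\sigma$ of $\{0,1\}^\ell$ is \emph{triangular} if, for every $j$, the first $j$ bits of $\sigma(x)$ depend only on the first $j$ bits of $x$. These are the automorphisms of the binary tree with leaves $\{0,1\}^\ell$. They form a group, and each induces a triangular permutation of the prefixes of any given length. A function on $\{0,1\}^\ell$ \emph{ignores} $J\subseteq[\ell]$ if it does not depend on the coordinates in $J$.

\begin{theorem}\label{thm:pcp}
There are constants $h$ and $\varepsilon_1>0$, and a polynomial-time reduction that maps a \textsc{3-SAT} instance to the following data: sets $J_1,J_2,J_3\subseteq[\ell]$, triangular permutations $\sigma_1,\dots,\sigma_h$ of $\{0,1\}^\ell$, and a predicate $\phi_x$ on $3h$ bits for each $x\in\{0,1\}^\ell$. Call \emph{proof} a triple of functions $F_j:\{0,1\}^\ell\to\{0,1\}$ with $F_j$ ignoring $J_j$. It \emph{passes at $x$} if the bits $F_j(\sigma_i(x))$, for $j\in[3]$ and $i\in[h]$, satisfy $\phi_x$.
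\begin{itemize}
\item If the instance is satisfiable, some proof passes at every $x$.
\item Otherwise, every proof fails at $\varepsilon_12^\ell$ or more points.
\end{itemize}
\end{theorem}

All the data is listed explicitly, so $2^\ell$ is polynomial in the input size. The proof follows the classical pattern of two Reed--Muller layers and one Hadamard-like layer~\cite{AS,ALMSS}, composed robustly as in~\cite{BGHSV,DR}. PCPs with other algebraic query structures appear in~\cite{DM}. Our requirement is that every test be invariant under translations. We meet it by storing the data in the top-degree part of a polynomial, where it can be read along any line of the right direction.

\subsection{Standard tools}

We write $\dist$ for relative Hamming distance. Let $\psi$ be a 3-CNF formula whose first $s\ge1$ variables are its \emph{inputs}, and let $\unsat_\psi(z)$ be the fraction of clauses falsified by $z$. For $u\in\{0,1\}^s$, put
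\[\err_\psi(u)=\min_z\bigl(\dist(u,z|_{[s]})+\unsat_\psi(z)\bigr).\]
Besides the PCP theorem~\cite{AS,ALMSS}, we use two known results.

\begin{theorem}[Assignment testers~\cite{Dinur}]\label{thm:at}
There are a constant $\kappa\in(0,1]$ and a polynomial-time algorithm that turns a circuit accepting a nonempty set $L\subseteq\{0,1\}^s$ into a 3-CNF formula $\psi$ with $s$ inputs, with the following properties. Every $u\in L$ extends to a satisfying assignment, and every assignment $z$ has $\unsat_\psi(z)\ge\kappa\dist(z|_{[s]},L)$.
\end{theorem}

Consequently $\err_\psi$ vanishes on $L$, and $\err_\psi(u)\ge\kappa\dist(u,L)$ for all $u$.

\begin{theorem}[Low-degree test~\cite{ALMSS,FS}]\label{thm:ldt}
There are constants $K_0\ge4$ and $K_1$ with the following property. Let $\F$ be a finite field with $|\F|\ge K_0D^3$, and let $F:\F^m\to\F$. Let $\theta$ be the average, over $x,y\in\F^m$, of the distance from $\tau\mapsto F(x+\tau y)$ to the polynomials of degree at most $D$. Then $F$ is within distance $K_1\theta$ of a polynomial of total degree at most $D$.
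\end{theorem}

\subsection{A translation-invariant test}

Fix a power of two $M$ and integers $m,D\ge1$ with $\binom{m+D-1}D\ge M$. Let $\F$ be the smallest field of characteristic 2 with $|\F|\ge K_0D^3$. Define the set of \emph{seeds} $R=\F^m\times[M]^2$ and the additive group of \emph{shifts} $\Gamma=\F^m\times\F$.

\begin{lemma}\label{lem:test}
Let $\psi$ have $s$ inputs, at most $M$ variables, and at most $M$ clauses. In time $|\F|^{O(m)}$ one can construct the following test. To each seed $r$, it associates a circuit of size $|\F|^{O(1)}$ accepting a nonempty set $L_r\subseteq\{0,1\}^{6|\F|^2}$. Given $u\in\{0,1\}^s$ and a table $\pi:\Gamma\to\{0,1\}$, it reads a word $w(r,g)$ of length $6|\F|^2$ for each $(r,g)\in R\times\Gamma$. Moreover:
\begin{enumerate}
\item Each bit of $w(r,g)$ is of the form $u_i$ or $\pi(g+a)$. The form, and the value of $i$ or $a$, depend only on $r$ and on the position of the bit.
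\item If $\err_\psi(u)=0$, then some table makes $w(r,g)\in L_r$ for all $r,g$.
\item For every table, $\err_\psi(u)\le O(1)\cdot\mathbb E_{r,g}\dist(w(r,g),L_r)$, with an absolute constant.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $|\F|>D$, the homogeneous polynomials of degree $D$ form a space of functions on $\F^m$ of dimension $\binom{m+D-1}D\ge M$. Gaussian elimination finds points $y_1,\dots,y_M\in\F^m$ at which these polynomials take all possible tuples of values. If $f$ has degree at most $D$ and $f_D$ is its homogeneous part of degree $D$, then the coefficient of $\tau^D$ in $f(x+\tau y)$ is $f_D(y)$, whatever $x$ is.

\textbf{The test.} Let $\Tr:\F\to\F_2$ be the trace. A \emph{block} is a function $\F^2\to\F_2$. It is \emph{valid} if it has the form
\[(\tau,\zeta)\mapsto\Tr(\zeta\,p(\tau))+e(\tau),\]
where $p$ is a polynomial of degree at most $D$ and $e:\F\to\F_2$ is arbitrary. The block then determines $p$, and its \emph{value} is the coefficient of $\tau^D$ in $p$. For $y\in\F^m$ and $g=(x,\xi)\in\Gamma$, let $B_y(g)$ be the block
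\[(\tau,\zeta)\mapsto\pi\bigl(g+(\tau y,\zeta)\bigr)=\pi(x+\tau y,\xi+\zeta).\]

A seed specifies a direction $y$, a clause, and an index $i\in[s]$. The last two are obtained by running cyclically through the clauses and through $[s]$, so each has at least half its uniform probability. The word $w(r,g)$ consists of six blocks: $B_y(g)$, then $B_{y_j}(g)$ for the three variables $j$ of the clause, then $B_{y_i}(g)$, and last $|\F|^2$ copies of $u_i$. A word belongs to $L_r$ when
\begin{itemize}
\item its first five blocks are valid,
\item the values of blocks 2, 3, 4 lie in $\{0,1\}$ and satisfy the clause, and
\item block 6 is constant and equal to the value of block 5.
\end{itemize}
This is checked by interpolation, and the first item of the lemma is clear.

\textbf{Completeness.} Let $z$ be a satisfying assignment extending $u$. Choose a homogeneous $f$ of degree $D$ with $f(y_j)=z_j$ for all $j$, and set $\pi(x,\zeta)=\Tr(\zeta f(x))$. Every $B_y(g)$ is valid with value $f(y)$, the shift $\xi$ affecting only $e$.

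\textbf{Soundness.} Let $\eta=\mathbb E_{r,g}\dist(w(r,g),L_r)$. For each $x$, choose an affine function $\zeta\mapsto\Tr(\zeta F(x))+e$ closest to $\pi(x,\cdot)$. This defines $F:\F^m\to\F$. Two affine functions with different linear parts are at distance $1/2$. So every affine function with another linear part is at distance at least $1/4$ from $\pi(x,\cdot)$. Translating $\zeta$ does not change linear parts. Therefore:
\begin{quote}
$(\ast)$ If $B_y(g)$ is within distance $\theta$ of a valid block with polynomial $p$, then $p(\tau)\ne F(x+\tau y)$ for at most a $4\theta$ fraction of all $\tau$.
\end{quote}
Apply $(\ast)$ to the first block. By Theorem~\ref{thm:ldt}, there is an $f$ of degree at most $D$ with $\dist(F,f)\le24K_1\eta$. Set $z_j=f_D(y_j)$ if this is 0 or 1, and $z_j=0$ otherwise.

Call $(r,g)$ \emph{typical} if $\dist(w(r,g),L_r)<1/100$, and $F$ and $f$ differ on at most a quarter of each of the four lines read by blocks 2 to 5. Since $x$ is uniform and independent of $r$, every point of these lines is uniform. By Markov's inequality, $(r,g)$ is atypical with probability at most $100\eta+16\dist(F,f)=O(\eta)$.

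For a typical pair, take a word of $L_r$ closest to $w(r,g)$. Each of its blocks is within distance $6/100$ of the corresponding block of $w(r,g)$. By $(\ast)$, the polynomial of each of its blocks 2 to 5 agrees with $f$ on more than half of the line. As $D\le|\F|/4$, it equals the restriction of $f$. So the values of these blocks are the numbers $f_D(y_j)$. Also, block 6 is the constant $u_i$. It follows that $z$ satisfies the chosen clause and that $z_i=u_i$. Hence $\unsat_\psi(z)+\dist(u,z|_{[s]})=O(\eta)$.
\end{proof}

We use two choices of parameters, for $M\ge4$.
\begin{itemize}
\item[(A)] $D=\log^2M$ and $m=1+\lceil\log M/\log\log M\rceil$. Here $\binom{m+D-1}D\ge(\frac D{m-1})^{m-1}\ge(\log M)^{m-1}\ge M$. Words have length $\log^{O(1)}M$, and $|\F|^m=M^{O(1)}$.
\item[(B)] $D=1$ and $m=M$. Words have constant length, and $|\F|^m=2^{O(M)}$.
\end{itemize}

\subsection{Composition}

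\begin{proof}[Proof of Theorem~\ref{thm:pcp}]
The PCP theorem turns an instance of size $N$ into a formula $\psi$ of size $N^{O(1)}$. This formula is satisfiable if the instance is, and otherwise every assignment falsifies a constant fraction of its clauses. Add an unused variable as the only input, and fix $u=0$. Then $\err_\psi(u)$ is $0$ in the first case and $\Omega(1)$ in the second. We apply Lemma~\ref{lem:test} three times.

\emph{Level 1.} Test $\psi$ on $u$ with parameters (A) and a table $\pi_1$. This gives words $w_1(r_1,g_1)$ and sets $L_{r_1}$.

\emph{Level 2.} Theorem~\ref{thm:at} turns each $L_{r_1}$ into a formula of size $\log^{O(1)}N$. Test it on the input $w_1(r_1,g_1)$, with parameters (A) and a separate table $\pi_2(r_1,g_1;\cdot)$. This gives words $w_2(r_1,r_2,g_1,g_2)$ and sets $L_{r_1,r_2}$.

\emph{Level 3.} Turn each $L_{r_1,r_2}$ into a formula of size $(\log\log N)^{O(1)}$. Test it on the input $w_2(r_1,r_2,g_1,g_2)$, with parameters (B) and a separate table $\pi_3(r_1,r_2,g_1,g_2;\cdot)$. This gives words $w_3(r,g)$ of constant length $h$ and sets $L_r$, where $r=(r_1,r_2,r_3)$ and $g=(g_1,g_2,g_3)$.

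At each level we use a common $M$ for all formulas. So $(r,g)$ ranges over a product $R_1\times R_2\times R_3\times\Gamma_1\times\Gamma_2\times\Gamma_3$, of size $N^{O(1)}$. Identify it with $\{0,1\}^\ell$, writing the seeds first and writing each $\Gamma_j$ in a basis over $\F_2$. View $\pi_j$ as a function $F_j$ on $\{0,1\}^\ell$. It ignores the set $J_j$ of coordinates that encode $r_j,\dots,r_3$ and $g_{j+1},\dots,g_3$. Proofs correspond exactly to choices of the tables.

The formulas depend on the seeds but not on the shifts. Applying the first item of Lemma~\ref{lem:test} at each level, we see that the $i$-th bit of $w_3(r,g)$ is either the constant $0$ or $F_j(r,g+a_i(r))$. Which case occurs, the index $j$, and the shift $a_i(r)$ depend only on $r$ and $i$. Set $a_i(r)=0$ in the constant case. The map
\[\sigma_i(r,g)=(r,\,g+a_i(r))\]
is triangular. Let $\phi_{(r,g)}$ express that $w_3(r,g)\in L_r$.

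If $\err_\psi(u)=0$, the second item of Lemma~\ref{lem:test} provides suitable tables, level by level. Otherwise, the third item shows that the average distance from $w_1$ to its set is $\Omega(1)$. By Theorem~\ref{thm:at} and the third item again, the same holds for $w_2$, and then for $w_3$. So $w_3(r,g)\notin L_r$ for a constant fraction of the pairs $(r,g)$.
\end{proof}

\section{Limits}

A \emph{$b$-layout} of a graph $G$ identifies $V(G)$ with a subset of $[b]\times\{0,1\}^\ell$, and provides a set $\Sigma$ of at most $b$ triangular permutations, closed under inverses. We require that for every edge $(i,x)(j,y)$ there be a $\sigma\in\Sigma$ with $y=\sigma(x)$. We call $x$ the \emph{address} of $(i,x)$.

Layouts are a form of iterated 2-lifts, whose twin-width was bounded in~\cite{tww2}. Indeed, a $b$-layout yields a strong $2b^2$-sequence. First merge the vertices sharing an address, during which the degrees are at most $b^2$. Then merge by shorter and shorter prefixes of the address, during which they are at most $2b$.

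\begin{theorem}[Bilu and Linial~{\cite[Section 3]{BL}}]\label{thm:bl}
For every $\eta>0$ there is a $\Delta$ with the following property. Given $\ell$, one can compute in time $2^{O(\ell)}$ triangular involutions $e_1,\dots,e_\Delta$ of $\{0,1\}^\ell$ such that the random walk moving from $x$ to a random $e_i(x)$ has all its nontrivial eigenvalues in $[-\eta,\eta]$.
\end{theorem}

To get this form, take $\Delta+1=2^j$ and start their iterated 2-lifts from $K_{\Delta+1}$. Its edges split into the perfect matchings $x\mapsto x+a$, for nonzero $a\in\F_2^j$. A 2-lift turns a matching $e$ into $(x,z)\mapsto(e(x),z+s(x))$, where $s(x)\in\F_2$ is the sign of the edge $x\,e(x)$. This keeps it triangular. For $\ell<j$, restrict to prefixes.

\subsection{A constant gap on graphs with a layout}

The product with a triangle in the next proof is used in the same way in~\cite{BDD}.

\begin{lemma}\label{lem:g0}
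There are constants $b$ and $\varepsilon_0>0$, and a polynomial-time reduction from \textsc{3-SAT} to graphs $G_0$ with a $b$-layout and $V(G_0)=[b]\times\{0,1\}^\ell$, with the following properties. If the instance is satisfiable, $G_0$ is 3-colorable. Otherwise $\alpha(G_0)\le(1-\varepsilon_0)|V(G_0)|/3$.
\end{lemma}
\begin{proof}
Start from Theorem~\ref{thm:pcp}. We first build a graph $H$. At each address $x$, create vertices $p_0(x),p_1(x),p_2(x)$ and $f_1(x),f_2(x),f_3(x)$. Associate the coordinate set $J=[\ell]$ with each family $p_a$, and $J=J_j$ with the family $f_j$.

\textbf{Equality gadgets.} Consider a family $v$ and its set $J$. Let the involutions of Theorem~\ref{thm:bl}, for $\eta=1/2$, act on the coordinates in $J$ and fix the others. They remain triangular. For each such $e$ and each $x$, add two adjacent vertices with address $x$, both joined to $v(x)$ and $v(e(x))$. This forces $v(x)$ and $v(e(x))$ to have the same color.

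\textbf{Predicate gadgets.} The textbook reduction from \textsc{SAT} to \textsc{3-Coloring}~\cite{GJS} gives, for each predicate on $3h$ bits, a graph with terminals $p_0,p_1,p_2$ and $3h$ pairwise non-adjacent input terminals. A coloring of the terminals extends properly exactly when $p_0,p_1,p_2$ have distinct colors, every input has the color of $p_0$ or $p_1$, and the bits so encoded satisfy the predicate. For each $x$, attach the gadget of $\phi_x$ to the terminals $p_a(x)$ and $f_j(\sigma_i(x))$. Its new vertices get the address $x$.

Only constantly many predicates and permutations occur. Hence $H$ has an $O(1)$-layout, and every vertex is in $O(1)$ gadgets. Pad $H$ with isolated vertices so that all addresses carry the same, sufficiently large, constant number of vertices. A proof passing everywhere gives a 3-coloring of $H$.

Conversely, suppose $H-S$ is 3-colorable, and color $S$ arbitrarily. All but $O(|S|)$ gadgets are properly colored. For each family, and each fixing of the coordinates outside $J$, recolor the corresponding vertices with their most frequent color. Any other color class $C$ occupies at most half of these vertices. By expansion, at least $\Delta|C|/4$ equality gadgets join it to other classes. So only $O(|S|)$ vertices are recolored.

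Each family $p_a$ is now monochromatic. Let $F_j(x)=1$ exactly when $f_j(x)$ has the color of $p_1$. Then $F_j$ ignores $J_j$. This proof passes at every $x$ whose predicate gadget was properly colored and has no recolored terminal, hence at all but $O(|S|)$ points. For an unsatisfiable instance we conclude that $|S|=\Omega(2^\ell)=\Omega(|V(H)|)$.

Finally, let $G_0$ be the Cartesian product of $H$ with a triangle. The vertex $(v,a)$, for $a\in\mathbb Z_3$, has the address of $v$. A 3-coloring $\varphi$ of $H$ gives the 3-coloring $(v,a)\mapsto\varphi(v)+a$ of $G_0$. The independent sets of $G_0$ are exactly the proper partial 3-colorings of $H$.
\end{proof}

\subsection{Reaching twin-width 4}

To \emph{stretch} a vertex $v$ is to replace it by a path $v_1v'v_2$, handing each edge at $v$ to $v_1$ or to $v_2$. This increases $\alpha$ by exactly one. Indeed, an independent set extends by trading $v$ for $v_1,v_2$, or else by adding $v'$. Conversely, one trades $v_1,v_2$ for $v$ if both are present, and otherwise removes at most one vertex. Subdividing an edge twice is a special case of stretching.

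\begin{lemma}\label{lem:four}
Fix $b$. From a graph $G_0$ with a $b$-layout, one can obtain in polynomial time, by $O(|V(G_0)|)$ stretchings, a graph $G_1$ of maximum degree at most 3 with a strong 4-sequence. One can also compute a strong 4-sequence of the 1-subdivision of $G_1$.
\end{lemma}
\begin{proof}
List $\Sigma$ as $\sigma_1,\dots,\sigma_b$, with repetitions if needed. Let $B$ be the directed multigraph on $[b]$ with one arc $(i,j,a)$ from $i$ to $j$ for all $i,j,a\in[b]$. Assign each edge of $G_0$ to an arc $(i,j,a)$ such that the edge is $(i,x)(j,\sigma_a(x))$. Each vertex of $B$ has $2b^2$ arc ends. Replace it by a path on $4b^2-1$ vertices, whose odd-numbered vertices receive one arc end each. This gives a simple graph $B'$ of maximum degree at most 3. Let $B''$ be obtained by subdividing each edge of $B'$ exactly $2L$ times, for a large constant $L$.

The same operations on $G_0$ are stretchings, and they define $G_1$. Orient the edges of $B''$ consistently along the path replacing each arc $(i,j,a)$, and arbitrarily elsewhere. Label one edge of that path by $\sigma_a$, and all remaining edges by the identity. For $0\le j\le\ell$, let $\Lambda_j$ be the graph on $V(B'')\times\{0,1\}^j$ with an edge $(u,x)(v,\sigma(x))$ for every edge from $u$ to $v$ labeled $\sigma$ and every $x$. Here $\sigma$ acts on prefixes. Then $G_1$ is a subgraph of $\Lambda_\ell$, and $\Lambda_0=B''$. It remains to contract $\Lambda_\ell$ while keeping all degrees at most 4.

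\textbf{From $\Lambda_j$ to $\Lambda_{j-1}$.} Merge all pairs $\{(v,x0),(v,x1)\}$, first those where $v$ has degree at most 2 in $B''$, then the others. An unmerged vertex has degree at most 3, and a pair of the first kind has degree at most 4. When a pair of the second kind is merged, its neighbors are already merged, because vertices of degree 3 are pairwise non-adjacent in $B''$. By triangularity its two members then have the same three neighboring parts. The final quotient is $\Lambda_{j-1}$.

\textbf{From $B''$ to one vertex.} Draw $B'$ in the plane with only two edges through any crossing. Turning the crossings into vertices gives a planar graph of maximum degree at most 4. Some subdivision of this graph is a subgraph of a square grid~\cite{Valiant}. So if $L$ is large enough, $B''$ contracts to a subgraph of a grid: first shorten the subdivided paths, then identify two vertices of degree 2 at each crossing. No degree exceeds 4 along the way. A grid has a strong 4-sequence, obtained by merging its first two columns from top to bottom and repeating.

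The argument applies unchanged after subdividing every edge of $B''$ once more, which proves the last claim.
\end{proof}

Apply Lemma~\ref{lem:four} to the graph of Lemma~\ref{lem:g0}. Along the stretchings, we maintain \emph{demands} $\mu(v)\in\{1,2\}$. Initially $\mu\equiv1$. When $v$ is stretched, set $\mu(v_1)=\mu(v_2)=\mu(v)$ and $\mu(v')=3-\mu(v)$. The total demand grows by 3 and $\alpha$ grows by 1. Moreover, suppose three independent sets cover each vertex exactly as often as it demands. This remains true after putting $v_1,v_2$ in the sets that contained $v$, and $v'$ in the others. Writing $W$ for the total demand of $G_1$, and recalling that $|V(G_1)|=O(|V(G_0)|)$, we get the following.
\begin{itemize}
\item If the instance is satisfiable, three independent sets cover each $v\in V(G_1)$ exactly $\mu(v)$ times. In particular $\alpha(G_1)\ge W/3$.
\item Otherwise $\alpha(G_1)\le W/3-\varepsilon_0|V(G_0)|/3=W/3-\Omega(|V(G_1)|)$.
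\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
An additive gap of $\Omega(|V(G_1)|)$ excludes a PTAS for \smis and for \textsc{Min Vertex Cover}. For \textsc{Min Dominating Set}, take the 1-subdivision of $G_1$ and attach a pendant path with two new vertices to each original vertex. Some minimum dominating set consists of the middle vertex of each pendant path and a minimum vertex cover of $G_1$. Its size is $2|V(G_1)|-\alpha(G_1)$, so the gap persists. To get a 4-sequence, contract each pendant path into its original vertex and use Lemma~\ref{lem:four}.
\end{proof}

\subsection{Amplifying the gap}

\begin{lemma}\label{lem:gap}
There are absolute constants $a$ and $\varepsilon>0$ with the following property. For every $d\ge4$, there are an integer $K$ and a polynomial-time reduction mapping each \textsc{3-SAT} instance on $N$ variables, $N$ large enough, to a graph $G$ with at most $N^a$ vertices and a $d$-sequence. If the instance is satisfiable, then $\chi(G)\le K$. Otherwise $\alpha(G)\le d^{-\varepsilon}|V(G)|/K$.
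\end{lemma}
\begin{proof}
We may assume that the instance has $O(N^3)$ clauses. In both cases below, $G$ has $O_d(|V(G_0)|)$ vertices, so $a$ does not depend on $d$.

\textbf{Small $d$.} Suppose $d$ is below an absolute constant $d_0$. As in~\cite{BDD}, we use adjacent twins: replace each vertex $v$ of $G_1$ by a clique of $\mu(v)$ twins. The resulting graph $G$ has $W$ vertices and $\alpha(G)=\alpha(G_1)$. It has a 4-sequence that merges the twins first. It is 3-colorable if the instance is satisfiable, and $\alpha(G)\le(1-\Omega(1))W/3$ otherwise. Take $K=3$.

\textbf{Large $d$.} We use the derandomized graph products of Alon, Feige, Wigderson, and Zuckerman~\cite{AFWZ}. Take the involutions of Theorem~\ref{thm:bl} for $\eta=\varepsilon_0/6$. Consider the walk on $V(G_0)$ that moves from $(i,x)$ to $(i',e_j(x))$, for uniform $i'\in[b]$ and $j\in[\Delta]$. Its matrix $P$ is symmetric, with nontrivial eigenvalues in $[-\eta,\eta]$. The vertices of $G$ are the walks $v_1,\dots,v_s$, each described by $v_1$ and its $s-1$ choices $(i',j)$. Two walks are adjacent if, for some $t$, their $t$-th vertices are adjacent in $G_0$.

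Give a walk the address of its first vertex. The address of its $t$-th vertex is obtained by applying a product of $t-1$ involutions. So the addresses of adjacent walks are related by some $\tau'^{-1}\sigma\tau$, where $\sigma\in\Sigma$ and $\tau,\tau'$ are products of fewer than $s$ involutions. Thus $G$ has a $2^{O(s)}$-layout. We can therefore choose $s=\Theta(\log d)$ so that it has a $d$-sequence.

If $G_0$ is 3-colorable, coloring each walk by its sequence of colors uses at most $K=3^s$ colors. Now suppose the instance is unsatisfiable, and let $I$ be independent in $G$. The $t$-th vertices of the walks in $I$ form an independent set $I_t$ of $G_0$, of density at most $\nu=(1-\varepsilon_0)/3$. Let $\Pi_t$ be the coordinate projection on $I_t$. Splitting $P$ into the averaging operator and a remainder of norm at most $\eta$ gives $\|\Pi_{t+1}P\Pi_t\|\le\nu+\eta$. Hence
\[\frac{|I|}{|V(G)|}\le(\nu+\eta)^{s-1}=\frac{3(1-\varepsilon_0/2)^{s-1}}K.\]
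This is at most $d^{-\varepsilon}/K$ when $d_0$ is large and $\varepsilon$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $G$ be given by Lemma~\ref{lem:gap}. Let $G^q$ be its $q$-th lexicographic power, obtained by substituting $G^{q-1}$ for each vertex of $G$. It has $n=|V(G)|^q\le N^{aq}$ vertices. It has a $d$-sequence that contracts the modules first, and $\alpha(G^q)=\alpha(G)^q$ and $\chi(G^q)\le\chi(G)^q$; see~\cite{tww3,BDD}. Consequently,
\begin{itemize}
\item if the instance is satisfiable, then $\chi(G^q)\le K^q$ and $\alpha(G^q)\ge n/K^q$, and
\item otherwise, $\alpha(G^q)\le d^{-\varepsilon q}n/K^q$ and $\chi(G^q)\ge d^{\varepsilon q}K^q$.
\end{itemize}
So any ratio below $d^{\varepsilon q}$, for either problem, decides the instance. Fix $\gamma<\min(\varepsilon,1)/(2a)$, with $a\ge1$.

The first item follows by taking $q$ to be a large constant. For the third, $d^{\gamma q}<d^{\varepsilon q}$ and the running time is $2^{O(N^{a\gamma})}=2^{o(N)}$. For the second, take $q=\lceil\sqrt N\rceil$, so that $n^{O(1)}=2^{o(N)}$. We have $\log n\le aq\log N$ and $\log\log n\ge\frac12\log N$. Therefore
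\[n^{\gamma\log d/\log\log n}=d^{\gamma\log n/\log\log n}\le d^{2a\gamma q}<d^{\varepsilon q}.\qedhere\]
\end{proof}

The same lower bounds hold for \textsc{Max Induced Matching} when $d\ge5$, with a smaller $\gamma$. Attach a pendant vertex to every vertex of a graph $G$. The largest induced matching then has size $\alpha(G)$. A $(d-1)$-sequence of $G$ becomes a $d$-sequence if, just before merging two parts, we merge their two sets of pendant vertices.

\end{document}
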